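\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Counter-flow threshold of a transversally trapped mixture of two superfluids at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the onset of the counter-flow instability of two superfluids in a transverse trap, at arbitrary interspecies coupling and with all wavelengths and transverse modes retained. Within Gross-Pitaevskii theory, extended to a general local equation of state, we prove that a growing mode exists if and only if the relative velocity $v$ exceeds a value $v_{cr}$ given by a variational formula. For the full nonlinear equations we prove instability for $v\ge v_{cr}$, and stability at all times below a second velocity $v_*\le v_{cr}$. The two velocities coincide in tight guides, where they are fixed by the one-dimensional equation of state, and for symmetric mixtures in traps of any width. For harmonic traps a sum rule bounds $v_{cr}$ from above and shows that the long-wavelength prediction fails in wide guides.
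\end{abstract}

Mixtures of ultracold gases make it possible to drive one superfluid through another, with no wall or obstacle to absorb momentum. The velocity at which this motion breaks down is an intrinsic property of the mixture. The breakdown has been observed with two Bose-Einstein condensates \cite{Hamner} and with Bose and Fermi superfluids \cite{Ferrier,Delehaye}, in both cases in elongated traps.

The uniform problem is well understood at the linear level. For two condensates the unstable modes follow from a quartic dispersion relation \cite{Law,Ishino,Adriazola}. For vanishing coupling, Castin {\em et al.} \cite{Castin} obtained the threshold from a Landau argument with one excitation in each fluid, and the corresponding friction was computed in \cite{Chevy}. Abad {\em et al.} \cite{Abad} treated finite coupling in the hydrodynamic approximation. Later work added entrainment and relativistic effects \cite{Nespolo,Haber} and studied thermodynamic stability \cite{An,Gavassino}.

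Much less is known in a trap. The prediction of \cite{Abad} is the sum $\bar c_1+\bar c_2$ of the two one-dimensional sound velocities, and it assumes both weak coupling and long wavelengths. Yet the Landau velocity of a single condensate in a wide guide is set by modes of finite wavelength \cite{Fedichev}. Kravchenko and Fil \cite{Kravchenko} estimated the Landau velocities of a symmetric Thomas-Fermi mixture from its surface modes, and Bogoliubov spectra of trapped counter-flows have been computed numerically \cite{Suzuki}. We know of no exact criterion for the trapped problem.

Here we derive such a criterion, Eq.~(\ref{main}) below, and then turn to the nonlinear equations. Several tools are classical. Our sufficient condition for stability is a discriminant condition of the kind introduced by Duffin \cite{Duffin}, and its geometric form resembles Ovsyannikov's construction for two-layer shallow water \cite{Ovs}. The nonlinear bound uses the energy-momentum method, applied to two-component plane waves on a ring in \cite{DeBievre}, together with a smoothing of the order parameter in the spirit of \cite{Maris}. The new step is a positivity argument. It shows that the sufficient condition is also necessary, although the trap couples infinitely many modes.

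We set $\hbar=1$ and write $\bm r=(\bm x,\bm\rho)$, with $d\ge1$ free coordinates $\bm x$ and $k$ trapped coordinates $\bm\rho$, where $d+k\le3$. A guide has $(d,k)=(1,2)$ and a pancake $(2,1)$. The uniform gas is $k=0$, in which case functions of $\bm\rho$ are numbers. The energy is
\be
E=\int\Big[\sum_{\alpha=1,2}\Big(\frac{|\nabla\psi_\alpha|^2}{2m_\alpha}+U_\alpha(\bm\rho)|\psi_\alpha|^2\Big)+e(|\psi_1|^2,|\psi_2|^2)\Big]d\bm r .
\label{energy}
\ee
The potentials are smooth, grow like $\rho^2$, and have bounded derivatives of order two and higher. As a function of $(\psi_1,\psi_2)$, $e$ is $C^3$, with third derivatives bounded by $C(1+|\psi|)$. This covers Bose-Bose mixtures, for which $e=g_1n_1^2/2+g_2n_2^2/2+g_{12}n_1n_2$. It also covers Bose-Fermi mixtures in the extended Thomas-Fermi description of the unitary gas \cite{Salasnich}, where the first term is replaced by a multiple of $n_1^{5/3}$. Pair breaking and Andreev-Bashkin drag are outside the model. Throughout, $C$ denotes constants independent of the perturbation.

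The equilibrium profiles $\phi_\alpha(\bm\rho)>0$, with $\bar n_\alpha=\int\phi_\alpha^2d\bm\rho<\infty$, solve
\be
h_\alpha\phi_\alpha=0,\qquad h_\alpha=-\frac{\nabla_\rho^2}{2m_\alpha}+U_\alpha+\partial_\alpha e(\phi^2)-\mu_\alpha ,
\label{stat}
\ee
where $\partial_\alpha=\partial/\partial n_\alpha$. Being positive, $\phi_\alpha$ is the ground state of $h_\alpha$. We call $\Pi_\alpha$ the projector on it and $\gamma_\alpha>0$ the gap above it ($\gamma_\alpha=\infty$ if $k=0$). With $G_{\alpha\beta}=2\phi_\alpha\phi_\beta\,\partial_\alpha\partial_\beta e(\phi^2)$, we make two assumptions:
\begin{itemize}
\item The mixture is stable at rest: $K_0=\mathrm{diag}(h_1,h_2)+G\ge\kappa$ for some $\kappa>0$.
\item The coupling $G_{12}(\bm\rho)$ does not change sign and is not identically zero.
\end{itemize}
For two repulsive condensates, both hold whenever $0<g_{12}^2<g_1g_2$.

Let the fluids move along a free coordinate $z$, with $v=v_1-v_2\ge0$. Writing $\psi_\alpha=\Phi_\alpha\exp[im_\alpha v_\alpha z-i(\mu_\alpha+m_\alpha v_\alpha^2/2)t]$, the equations of motion become
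\be
i(\partial_t+v_\alpha\partial_z)\Phi_\alpha=A_\alpha\Phi_\alpha+\big[\partial_\alpha e(|\Phi|^2)-\partial_\alpha e(\phi^2)\big]\Phi_\alpha ,
\qquad A_\alpha=h_\alpha-\frac{\nabla_x^2}{2m_\alpha},
\label{gp}
\ee
and the counter-flow is $\Phi=\phi$. For $\Phi=\phi+u+is$, with $u$ and $s$ real and small,
\be
(\partial_t+v_\alpha\partial_z)u_\alpha=A_\alpha s_\alpha,\qquad(\partial_t+v_\alpha\partial_z)s_\alpha=-(Ku)_\alpha ,
\label{lin}
\ee
where $K=\mathrm{diag}(A_1,A_2)+G$. At wave number $q$ these operators become $A_\alpha(q)=h_\alpha+q^2/2m_\alpha$ and $K_q=K_0+\mathrm{diag}(q^2/2m_\alpha)$, and their spectra are discrete. Exactly at $q=0$ the flow drops out and the frequencies are real.

For a mode $e^{iq(z-ct)}$ with $q>0$, eliminating $s$ gives
\be
T_q(w_1,w_2)\,u=0,\qquad T_q(w_1,w_2)=K_q-\mathrm{diag}\big(w_1^2R_1(q),\,w_2^2R_2(q)\big),
\label{pencil}
\ee
where $w_1=v_1-c$, $w_2=c-v_2$ and $R_\alpha(q)=q^2A_\alpha(q)^{-1}$. A wave vector at an angle $\vartheta$ to the flow only replaces $v_\alpha$ by $v_\alpha\cos\vartheta$. We set $R_\alpha(0)=2m_\alpha\Pi_\alpha$. Then $R_\alpha$ is norm continuous on $[0,\infty)$, and
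\be
0\le R_\alpha(q)\le2m_\alpha,\qquad 0\le R_\alpha(q)-R_\alpha(0)\le q^2/\gamma_\alpha .
\label{Rbounds}
\ee

To any trial perturbation $u=(u_1,u_2)$ we attach a stiffness $K_q[u]=\langle u,K_qu\rangle$ and two inertias $M_\alpha=\langle u_\alpha,R_\alpha(q)u_\alpha\rangle$. We define $W(q)$ by the smallest ratio of stiffness to reduced inertia:
\be
W(q)^2=\inf_u K_q[u]\Big(\frac1{M_1}+\frac1{M_2}\Big).
\label{W}
\ee
The function $W$ is positive and continuous on $[0,\infty)$. Indeed $K_q\ge\kappa$, the operators depend continuously on $q$, and $M_1M_2/(M_1+M_2)$ is Lipschitz in $M_1$ and $M_2$. Moreover $W(q)\ge q/(2\max m_\alpha)$, so $W$ attains its minimum.

The scalar product of Eq.~(\ref{pencil}) with $u$ reads
\[
K_q[u]=(M_1+M_2)(c-\bar v)^2+\frac{M_1M_2}{M_1+M_2}v^2,\qquad\bar v=\frac{M_1v_1+M_2v_2}{M_1+M_2}.
\]
If $c$ is not real, then $(c-\bar v)^2$ is real and negative. Since $M_1M_2\le(M_1+M_2)^2/4$, we find
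\be
0<(\im c)^2\le\tfrac14\big[v^2-W(q)^2\big].
\label{rate}
\ee
Hence no mode grows, in any direction, when $v\le\min W$.

The converse needs more, because two branches of the spectrum could meet and cross without becoming complex. We exclude this in three steps.

i) {\em For real $w_\alpha$ and $q\ge0$, the lowest eigenvalue $\lambda$ of $T_q$ is simple, and its eigenvector has $M_1,M_2>0$.} Changing the sign of $u_2$ if necessary, we may take $G_{12}\le0$. Write $T_q=H_0-B$, where $H_0=\mathrm{diag}(A_\alpha(q)+G_{\alpha\alpha})$. The bounded operator $B$ has entries $w_\alpha^2R_\alpha$ and $-G_{12}$. All of them preserve positivity, since $R_\alpha$ is a positive multiple of a Schr\"odinger resolvent or of $\Pi_\alpha$. For large $\Lambda$,
\[
(T_q+\Lambda)^{-1}=\sum_{j\ge0}\big[(H_0+\Lambda)^{-1}B\big]^j(H_0+\Lambda)^{-1}.
\]
Every term preserves positivity. The term $j=0$ maps a nonzero nonnegative function to a strictly positive one in the same component. The term $j=1$ does so across components, because $G_{12}\not\equiv0$. The Perron-Frobenius theorem (\cite{RS}, Theorem XIII.43) states that the top eigenvalue of a compact positive operator with this property is simple, with a strictly positive eigenvector. This proves the claim. By analytic perturbation theory, $\lambda$ extends analytically to nearby complex $w_\alpha$, continuously in $q$.

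ii) {\em The set $S_q=\{(w_1,w_2)\in\mathbb R^2:T_q(w_1,w_2)\ge0\}$ satisfies}
\be
W(q)=\max_{S_q}\,(w_1+w_2).
\label{dual}
\ee
This set is the intersection over $u$ of the regions $M_1w_1^2+M_2w_2^2\le K_q[u]$. It is compact and convex, with the origin in its interior. The Cauchy-Schwarz inequality gives $w_1+w_2\le W(q)$ on it.

Let $w^*$ be a maximizer. On the line $w_1+w_2=w_1^*+w_2^*$ we have $\lambda\le0$, since otherwise the sum could be increased, and $\lambda=0$ at $w^*$. The derivative of $\lambda$ along the line therefore vanishes at $w^*$. As $\partial\lambda/\partial w_\alpha=-2M_\alpha w_\alpha$ for the normalized eigenvector, this gives $M_1w_1^*=M_2w_2^*$. That is the equality case of Cauchy-Schwarz, which proves (\ref{dual}). It also shows that $w_1^*,w_2^*>0$.

Now put $v_1=c_*+w_1^*+\delta$ and $v_2=c_*-w_2^*$, so that $v=W(q)+\delta$. Then
\be
\lambda=-B_1(c-c_*)^2-B_2\delta+O\big(|c-c_*|^3+|\delta||c-c_*|+\delta^2\big),
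\label{fold}
\ee
with $B_2=2M_1w_1^*>0$. Using the eigenvector at $w^*$ as a trial state shows that $B_1\ge M_1+M_2>0$.

iii) {\em Every $v>\min W$ is unstable.} Let $q_*=\sup\{q:W(q)<v\}$. Then $0<q_*<\infty$ and $W(q_*)=v$, and there is a sequence $q_j\to q_*$ with $W(q_j)<v$. At $q_*$, Eq.~(\ref{fold}) with $\delta=0$ shows that $\lambda$ has a double zero in $c$. By Rouch\'e's theorem it has two zeros near $c_*$ at $q_j$, for large $j$. By (\ref{dual}), $\lambda<0$ at $q_j$ for all real $c$. The two zeros are thus complex conjugates, and one of them is a growing mode.

We have proved our main result. {\em The counter-flow has an exponentially growing mode if and only if $v>v_{cr}$, where}
\be
\boxed{\;v_{cr}^2=\min_{q\ge0}\ \inf_u\ K_q[u]\Big(\frac1{M_1}+\frac1{M_2}\Big).\;}
\label{main}
\ee
Every trial function gives an upper bound on $v_{cr}$, and every point common to all the sets $S_q$ gives a lower bound.

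We now turn to perturbations of finite amplitude. The best lower bound of the kind just described is
\be
v_*=\max\Big\{w_1+w_2:\ (w_1,w_2)\in\bigcap_{q\ge0}S_q\Big\}\le v_{cr}.
\label{vstar}
\ee
It is Landau's criterion for the coupled system, applied in the most favorable Galilean frame.

Let $\xi=\Phi-\phi$ belong to $\HH=\{\xi\in H^1:|\bm\rho|\xi\in L^2\}$. Equation (\ref{gp}) is subcritical in this space. The usual contraction argument based on Strichartz estimates \cite{Cazenave,Fujiwara} gives a solution that is continuous in $\HH$, exists as long as its norm stays bounded, and conserves energy and total momentum. We measure its distance from the counter-flow by
\be
\D^2=J^2+\sum_\alpha\big\||\Phi_\alpha|-\phi_\alpha\big\|_2^2,\qquad
J^2=\sum_\alpha\langle\xi_\alpha,A_\alpha\xi_\alpha\rangle=\sum_\alpha\int\frac{\phi_\alpha^2}{2m_\alpha}\Big|\nabla\frac{\Phi_\alpha}{\phi_\alpha}\Big|^2 .
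\ee
A small $\D$ does not exclude vortices, for instance small rings or lines in the dilute wings of the cloud. We will prove the following.

{\em For $v<v_*$, every solution with small enough $\D(0)$ exists for all times and obeys $\D(t)\le C\D(0)$. For $v\ge v_{cr}$, there is a $\delta_0>0$ such that solutions with arbitrarily small $\D(0)$ reach $\D=\delta_0$.}

Since $\Phi_\alpha$ may vanish, it need not have a phase, and we first extract a coarse-grained one. Omitting the index $\alpha$, write $\Phi=a(\bm x)\phi+\chi$ with $\Pi\chi=0$. The gap of $h$ gives $\|\nabla a\|_2+\|\chi\|_\HH\le CJ$, and then $\||a|-1\|_2\le C\D$. Let $b$ be the convolution of $a$ with a fixed smooth, compactly supported kernel of unit integral. Then
\[
\|a-b\|_{H^1}+\|\nabla b\|_2+\|\nabla b\|_\infty\le CJ,\qquad\||b|-1\|_2+\||b|-1\|_\infty\le C\D .
\]
The last bound follows by averaging over unit balls. There is thus a $\delta_0$, independent of $v$, such that $|b|>1/2$ when $\D\le\delta_0$. We can then write $b=|b|e^{i\theta(\bm x)}$ and
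\[
\Phi=e^{i\theta}(\phi+\eta),\qquad\eta=(|b|-1)\phi+e^{-i\theta}[(a-b)\phi+\chi],
\]
with
\be
\|\eta\|_\HH+\|\nabla\theta\|_2+\|\nabla\theta\|_\infty\le C\D,\qquad\|\im\eta\|_2\le CJ .
\label{gauge}
\ee
Since $b\to1$ at infinity, $\theta$ can be chosen in $H^1$ if $d\ge2$. If $d=1$, it changes by $2\pi\ell$ along the guide. By continuity, the integer $\ell$ is constant in time while $\D\le\delta_0$. We set $\ell=0$ for $d\ge2$.

The conserved energy in the frame moving at velocity $c$ is
\be
H=J^2+\int V(\Phi)+w_1P_1-w_2P_2,\qquad P_\alpha=\int\im(\bar\xi_\alpha\partial_z\xi_\alpha),
\ee
where $V=e(|\Phi|^2)-e(\phi^2)-\sum_\alpha\partial_\alpha e(\phi^2)(|\Phi_\alpha|^2-\phi_\alpha^2)$. Put $u=\re\eta$ and $s=\im\eta+\phi\theta$. The function $s$ enters below only through $\nabla_xs$ and $h^{1/2}s=h^{1/2}\im\eta$, which are square integrable. We have
\begin{align}
J^2&=\sum_\alpha\big(\langle u_\alpha,A_\alpha u_\alpha\rangle+\langle s_\alpha,A_\alpha s_\alpha\rangle\big)+O(\D^3),\label{Jexp}\\
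\int V&=\langle u,Gu\rangle+O(\D^3),\label{Vexp}\\
P_\alpha&=2\int u_\alpha\partial_zs_\alpha+2\pi\bar n_\alpha\ell_\alpha+O(\D^3).\label{Pexp}
\end{align}
Equation (\ref{Jexp}) follows from $e^{-i\theta}\nabla_x\Phi=\nabla_x(u+is)+i\eta\nabla_x\theta$ and (\ref{gauge}). For (\ref{Vexp}), note that $V(\Phi)=V(\phi+\eta)$, whose Taylor remainder $O(|\eta|^3+|\eta|^4)$ is controlled by the Sobolev inequality. For (\ref{Pexp}), integrate the identity
\[
\im(\bar\xi\partial_z\xi)=(2\phi u+|\eta|^2)\partial_z\theta+\im(\bar\eta\partial_z\eta)+\partial_z\big(\phi^2\theta+\phi\,\im\eta-\phi\,\im\xi\big).
\]

If $v<v_*$, we can choose $c$ so that $(w_1,w_2)=\zeta(w_1',w_2')$, with $0\le\zeta<1$ and $w'\in\bigcap S_q$. Let $Q=\langle u,Ku\rangle+\sum_\alpha\langle s_\alpha,A_\alpha s_\alpha\rangle$. In Fourier space along $\bm x$, the Cauchy-Schwarz inequality and $T_q(w')\ge0$ give
\[
\sum_\alpha\Big|2w_\alpha\int u_\alpha\partial_zs_\alpha\Big|\le\zeta\sum_\alpha\big(w_\alpha'^2\langle u_\alpha,R_\alpha u_\alpha\rangle+\langle s_\alpha,A_\alpha s_\alpha\rangle\big)\le\zeta Q .
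\]
Up to $O(\D^3)$ and the constant winding terms, $H$ therefore lies between $(1-\zeta)Q$ and $(1+\zeta)Q$.

It remains to compare $Q$ with $\D^2$. Equation (\ref{gauge}) gives $Q\le C\D^2$. Conversely, $\big||\Phi|-\phi\big|\le|\eta|$ and $\|\im\eta\|_2\le CJ$ give $\D^2\le C(J^2+\|u\|_2^2)$. By (\ref{Jexp}), $K\ge\kappa$ and the boundedness of $G$, this is at most $CQ+O(\D^3)$. So, for small $\D$, the conserved quantity $H$ minus its winding terms is bounded above and below by positive multiples of $\D^2$. Continuity in time then yields $\D(t)\le C\D(0)$.

Finally, the last term of (\ref{gp}) is bounded in modulus by $C(|\eta|+|\eta|^3)$. Hence, for any $v$,
\be
\|\xi(t)\|_2\le\|\xi(0)\|_2+Ct\qquad\text{as long as }\D\le\delta_0 .
\label{L2}
\ee
The norm $\|\xi\|_\HH\le C(\D+\|\xi\|_2)$ cannot diverge in finite time, and the stability statement is proved.

For the instability, consider solutions $Z=\re(\hat ue^{iqz})+i\,\re(\hat se^{iqz})$ of (\ref{lin}) with $q>0$, and the norm
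\[
N^2=\sum_\alpha\big(\langle\hat u_\alpha,A_\alpha(q)\hat u_\alpha\rangle+\langle\hat s_\alpha,A_\alpha(q)\hat s_\alpha\rangle+\|\hat u_\alpha\|^2\big).
\]
We claim that the amplification $N(t)/N(0)$, taken over all $q$, $t>0$ and initial data, is unbounded for $v\ge v_{cr}$. Above $v_{cr}$ this follows from (\ref{main}). Suppose it were bounded at $v_{cr}$. Raising $v_1$ by $\delta$ adds a term of norm $q\delta$ to the generator, so Gronwall's inequality would give $\im c\le C\delta$ for every mode. But at a minimizer of $W$, Eq.~(\ref{fold}) gives a zero with $\im c\simeq\sqrt{B_2\delta/B_1}$. If the minimizer is $q=0$, this zero persists at small $q>0$ by Rouch\'e's theorem. This is a contradiction for small $\delta$.

Given $\epsilon>0$, we can therefore choose $Z$ and $t_0$ with $N(0)=\epsilon$ and $N(t_0)>\delta_0$. By density we may take the profiles $\hat u_\alpha,\hat s_\alpha$ in the domain of $h_\alpha$, so that they are bounded on $[0,t_0]$. Let $\xi_L=L^{-d/2}f(\bm x/L)Z$, where $f$ is real, smooth and compactly supported, with $\int f^2=2$.

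As $L\to\infty$, the distance $\D$ of $\phi+\xi_L(t)$ tends to $N(t)$. For the term $J^2$ this follows by averaging the oscillations in $z$. For the other term one also uses dominated convergence and
\[
0\le|\phi+\xi|-\phi-\re\xi\le\min\big(2|\xi|,\,|\xi|^2/2\phi\big).
\]
Moreover $\phi+\xi_L$ solves (\ref{gp}) on $[0,t_0]$ up to a residual of $L^2$ norm $O(L^{-1}+L^{-d/2})$. The two contributions come from derivatives of $f$ and from the nonlinear terms.

Let $\xi$ be the exact solution with $\xi(0)=\xi_L(0)$, and suppose that $\D\le\delta_0$ on $[0,t_0]$ for a sequence $L\to\infty$. By (\ref{L2}), $r=\xi-\xi_L$ is bounded in $\HH$, hence in $L^4$. The difference of the nonlinear terms is at most $C(|r|+|r|^3)$. On an interval $[t,t+\tau]$, let $\|\cdot\|_S$ be the norm of $L^\infty_tL^2\cap L^{8/(d+k)}_tL^4$. The Strichartz estimate gives
\[
\|r\|_S\le C\|r(t)\|_2+C\big(\tau+\tau^{1-(d+k)/4}\big)\|r\|_S+o(1).
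\]
Iterating with a fixed small $\tau$, we get $\|r(t_0)\|_2\to0$. Since $A\xi_L$ is bounded in $L^2$,
\[
\langle\xi,A\xi\rangle\ge\langle\xi_L,A\xi_L\rangle+2\re\langle A\xi_L,r\rangle=\langle\xi_L,A\xi_L\rangle+o(1),
\]
while the amplitude term of $\D$ is Lipschitz in $L^2$. Hence $\liminf\D(t_0)\ge N(t_0)>\delta_0$, a contradiction. As $\D(0)\to\epsilon$, the instability statement follows.

The nonlinear threshold is thus known exactly whenever $v_*=v_{cr}$. We now evaluate the two velocities in the main situations of interest.

a) {\bf Tight guides at arbitrary coupling}. At $q=0$ the inertias depend only on $\delta\bar n_\alpha=2\langle\phi_\alpha,u_\alpha\rangle$, through $M_\alpha=m_\alpha\delta\bar n_\alpha^2/2\bar n_\alpha$. Differentiating (\ref{stat}) with respect to $\mu_\beta$ gives $\partial\bar n_\alpha/\partial\mu_\beta=2\langle\phi_\alpha,(K_0^{-1})_{\alpha\beta}\phi_\beta\rangle$. The minimum of $K_0[u]$ at fixed $\delta\bar n_\alpha$ is therefore $\frac12\sum\mu_{\alpha\beta}\delta\bar n_\alpha\delta\bar n_\beta$, where $\mu_{\alpha\beta}=\partial\mu_\alpha/\partial\bar n_\beta$. Define $\bar c_\alpha^2=\bar n_\alpha\mu_{\alpha\alpha}/m_\alpha$ and $\bar\Delta=\mu_{12}/\sqrt{\mu_{11}\mu_{22}}$. Then $S_0$ is the region
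\[
|w_\alpha|\le\bar c_\alpha,\qquad(1-w_1^2/\bar c_1^2)(1-w_2^2/\bar c_2^2)\ge\bar\Delta^2,
\]
whose uniform counterpart is the Landau region of \cite{Kravchenko}. With $\nu=\sqrt{\mu_{11}/\mu_{22}}\,|\delta\bar n_1/\delta\bar n_2|$, Eq.~(\ref{W}) becomes
\be
W(0)^2=\min_{\nu>0}\Big(\frac{\bar c_1^2}{\nu}+\bar c_2^2\nu\Big)\Big(\nu+\frac1\nu-2|\bar\Delta|\Big).
\label{closed}
\ee
By (\ref{Rbounds}), $T_q-T_0\ge q^2\,\mathrm{diag}(1/2m_\alpha-w_\alpha^2/\gamma_\alpha)$. In every trap we therefore have
\be
\max\Big\{w_1+w_2:\ w\in S_0,\ w_\alpha^2\le\frac{\gamma_\alpha}{2m_\alpha}\Big\}\le v_*\le v_{cr}\le W(0).
\ee
In particular, {\em if $2m_\alpha\bar c_\alpha^2\le\gamma_\alpha$ for both fluids, then $v_*=v_{cr}=W(0)$}. Under this condition Eq.~(\ref{closed}) is the exact stability threshold of the full nonlinear equations, with no expansion in the coupling or in the width of the guide. In a harmonic guide at low density, $\gamma_\alpha$ is close to the trap frequency and the condition is satisfied. It is automatic in the uniform gas.

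Equation (\ref{closed}) contains the three limits solved in \cite{Abad}. It gives $W(0)=\bar c_1+\bar c_2$ for $\bar\Delta\to0$, $W(0)=2\bar c_1\sqrt{1-|\bar\Delta|}$ for $\bar c_1=\bar c_2$, and $W(0)=\bar c_1\sqrt{1-\bar\Delta^2}$ for $\bar c_2\to0$.

b) {\bf Symmetric mixtures in traps of any width}. Let $v_L=\inf_q\omega_{\min}(q)/q$ be the Landau velocity of the coupled mixture at rest, where $\omega_{\min}$ is its lowest Bogoliubov frequency. For $q>0$, the point $(w,w)$ lies in $S_q$ exactly when $|w|\le\omega_{\min}(q)/q$. Hence $v_*\ge2v_L$ for every mixture. If the model and the profiles are invariant under exchange of the fluids, each convex set $S_q$ is symmetric about the diagonal, and the maximum in (\ref{dual}) is attained there. Thus {\em $v_*=v_{cr}=2v_L$}. The nonlinear threshold is again exact, even when it is set by surface modes.

c) {\bf Wide harmonic traps}. Suppose that $\partial_y^2U_\alpha=m_\alpha\omega_\alpha^2$ along a trapped coordinate $y$. We use the rigid displacement $u_\alpha=\partial_y\phi_\alpha$ as a trial function. Differentiating (\ref{stat}) gives $(K_0u)_\alpha=-\phi_\alpha\partial_yU_\alpha$, so that
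\[
K_q[u]=\tfrac12\sum_\alpha m_\alpha\bar n_\alpha\omega_\alpha^2+q^2E_y,\qquad E_y=\sum_\alpha\frac{\|\partial_y\phi_\alpha\|^2}{2m_\alpha}.
\]
Let $\bar y_\alpha$ and $\sigma_\alpha$ be the center and the r.m.s.\ width of cloud $\alpha$ along $y$, and let $F=(y-\bar y_\alpha)\phi_\alpha$. The Cauchy-Schwarz inequality gives
\[
M_\alpha\ge\frac{q^2\langle u_\alpha,F\rangle^2}{\langle F,A_\alpha(q)F\rangle}=\frac{m_\alpha\bar n_\alpha q^2}{2(1+q^2\sigma_\alpha^2)} .
\]
Minimizing over $q$ in (\ref{main}), we obtain
\be
v_{cr}\le\Big(\sum_\alpha m_\alpha\bar n_\alpha\omega_\alpha^2\ \sum_\beta\frac{\sigma_\beta^2}{m_\beta\bar n_\beta}\Big)^{1/2}+\Big(2E_y\sum_\beta\frac1{m_\beta\bar n_\beta}\Big)^{1/2}.
\label{sumrule}
\ee
This bound holds at any coupling, and the interactions enter only through the equilibrium profiles. As an example, take two identical, weakly coupled condensates in an axially symmetric guide. In the Thomas-Fermi limit $\omega^2\sigma^2=\mu/3m$, $\bar c^2=\mu/2m$ and the second term is negligible. Then $v_{cr}\le\sqrt{2/3}\,(\bar c_1+\bar c_2)$, so the long-wavelength value is not the threshold.

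One question is left open. In a wide trap holding an asymmetric mixture, $v_*$ can be smaller than $v_{cr}$. This is already visible at zero coupling, where $S_q$ is a rectangle. Equation (\ref{main}) then reduces to the formula of \cite{Castin}, $\inf_q[\Omega_1(q)+\Omega_2(q)]/q$, with $\Omega_\alpha$ the lowest branch of fluid $\alpha$. The velocity $v_*$ is instead the sum of the two separate infima, which is smaller if they occur at different wave numbers. For $v_*\le v<v_{cr}$ there is no growing mode, but we have not determined whether the flow is nonlinearly stable.

To summarize, the critical velocity of a transversally trapped counter-flow is given exactly, within the model (\ref{energy}), by the variational formula (\ref{main}). It requires neither weak coupling nor long wavelengths, and the hydrodynamic result of \cite{Abad} and the two-excitation criterion of \cite{Castin} appear as its limits. In tight guides and in symmetric mixtures, the same velocity is the exact boundary between flows that persist for all times and flows that are nonlinearly unstable.

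\end{document}
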